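\documentclass[12pt,leqno]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Df}{\mathscr{D}}
\newcommand{\Ef}{\mathscr{E}}
\newcommand{\Lf}{\mathscr{L}}
\newcommand{\Nf}{\mathscr{N}}
\newcommand{\Af}{\mathscr{A}}
\newcommand{\Cf}{\mathscr{C}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Db}{\mathrm{D}^b}
\newcommand{\Dbc}{\mathrm{D}^b_c}
\newcommand{\Dbm}{\mathrm{D}^b_m}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\Hp}{{}^p\mathrm{H}}
\newcommand{\Pm}{\mathrm{Perv}_m}
\newcommand{\Pmf}{\mathrm{Perv}_{mf}}
\newcommand{\Smf}{\mathrm{Sh}_{mf}}
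\newcommand{\id}{\mathrm{id}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\Homf}{\underline{\mathrm{Hom}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}

\title{The six operations on mixed $\ell$-adic complexes
via constructible sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Over a finitely generated field, a mixed horizontal $\ell$-adic perverse sheaf
need not have a weight filtration. Sophie Morel proved in \cite{Mo} that the
derived categories of those that do have one carry the six operations,
compatibly with the realization functors. We give a short proof of this theorem,
in every characteristic. The operations are built on a derived category of
constructible sheaves, where inverse images and tensor products are exact. The
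link with perverse sheaves is an elementary fact about affine space: both
derived categories can be computed with the sheaves that are also perverse up
to a shift.
\end{abstract}

\section{Introduction}

Fix a finitely generated field $k$, a prime number $\ell$ different from its
characteristic, and an algebraic extension $E$ of $\Q_\ell$. To a separated
$k$-scheme $X$ of finite type, Annette Huber attached in \cite{Hu} a category
$\Dbm(X)$ of mixed horizontal $E$-complexes. These categories have the six
operations, weights and a perverse t-structure. But an object of the heart
$\Pm(X)$ may fail to have a weight filtration. The objects that have one form an
abelian subcategory $\Pmf(X)$, which is in general not closed under extensions.
So $\Db\Pmf(X)$ is not a full subcategory of $\Dbm(X)$, and the operations
cannot be obtained by restriction.

Sophie Morel proved in \cite{Mo} that the six operations nevertheless lift to
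the categories $\Db\Pmf(X)$. Following Beilinson \cite{Be1} and M.~Saito
\cite{Sa}, she rebuilds each operation from functors that are exact on perverse
sheaves. Direct images come from Beilinson's basic lemma and \v{C}ech complexes,
inverse images from vanishing cycles, and internal Homs from an evaluation
morphism produced by spectral sequences. The units, counits and connection
isomorphisms have to be constructed too. The operations on perverse Nori motives
(\cite{IM}, \cite{Te}) are also obtained by reconstruction from t-exact
functors.

Our purpose is to give a proof that avoids this reconstruction. We consider the
abelian category $\Smf(X)$ of mixed \emph{sheaves} that have a weight filtration
on the strata of some stratification. Inverse images and tensor products are
exact on these categories, so they pass to $\Db\Smf(X)$ with all their
compatibilities. What remains is to show that certain adjoints exist and that
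$\Db\Smf(X)\simeq\Db\Pmf(X)$. The main point is that, for $X=\Aff^n$, this
equivalence can be proved first. Let $\Ef_n$ be the category of
$F\in\Smf(\Aff^n)$ such that $F[n]$ is perverse. We show that every object of
$\Smf(\Aff^n)$ is a quotient of an object of $\Ef_n$, and that every object of
$\Pmf(\Aff^n)$ is a subobject of an object of $\Ef_n[n]$. This gives
equivalences
\[\Db\Smf(\Aff^n)\xleftarrow{\ \sim\ }\Db\Ef_n
\xrightarrow{\ \sim\ }\Db\Pmf(\Aff^n).\]
On the perverse side, both adjoints of the inverse image by
$\Aff^{n+1}\to\Aff^n$ are easy to find. All the other adjoints follow by
d\'evissage, and then the equivalence extends to every $X$.

The closest earlier work is Nori's theorem \cite{No} that the constructible
derived category is the derived category of constructible sheaves. Barrett
\cite{Ba} extended it to positive characteristic, using singular supports.
Tubach \cite{Tu} adapted it to Nori motives and mixed Hodge modules, and used
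the exactness of $f^*$ and $\otimes$ on the constructible heart to lift the
operations to $\infty$-categories. We borrow this idea from him (see also
Arapura's \cite{Ar}). His comparison of the two hearts takes the six operations
as an input, whereas we need it in order to construct them. From \cite{No} we
take the use of a projection that is finite on the singular locus, and the
functor $Q$ of section~\ref{sec_curve}, which is also familiar from the work of
Katz and of Kontsevich and Soibelman on perverse sheaves on the affine line.
Other borrowings are indicated where they occur. We do not know a reference for
the comparison through $\Ef_n$.

Apart from the formalism of \cite{BBD} and \cite{Hu}, we quote two geometric
results, which are also inputs of \cite{Mo}: Beilinson's description of
unipotent nearby cycles and Gabber's theorem on their weights. We also quote two
formal ones: the universal property of the bounded derived category, and
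Deligne's definition of $f_!$ by gluing. No result proved in \cite{Mo},
\cite{Sa}, \cite{No} or \cite{Tu} is used, nor is the main theorem of
\cite{Be1}.

Section \ref{sec_def} fixes the setting, and section \ref{sec_main} states the
theorems. Sections \ref{sec_easy} and \ref{sec_nearby} establish the stability
properties of $\Pmf$ and $\Smf$ that we need. Section \ref{sec_affine} treats
affine space. The operations are constructed in section \ref{sec_operations},
and they are transported to $\Db\Pmf$ in section \ref{sec_return}.

We use the following conventions:
\begin{itemize}
\item[-] Unless stated otherwise, schemes are separated and of finite type over
$k$. In particular, every morphism with affine source is affine.
\item[-] Sheaf operations are derived. A ``sheaf'' is a complex concentrated in
degree $0$, and degrees refer to the ordinary t-structure unless they are called
perverse.
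\item[-] Our triangulated categories come from stable $\infty$-categories, which
we denote by the same symbols. A class of objects \emph{generates} if no proper
strictly full stable subcategory contains it.
\end{itemize}

\section{Horizontal complexes and weight filtrations}
\label{sec_def}

\subsection{Mixed complexes}
\label{sec_mixed}

A \emph{model} of $X$ is a flat scheme $\X$ of finite type, with generic fiber
$X$, over a regular finitely generated $\Z[1/\ell]$-algebra with fraction field
$k$. The category of horizontal complexes on $X$ is the filtered colimit of the
categories $\Dbc(\X,E)$, and $\Dbm(X)$ is its full subcategory of mixed
complexes. Weights are defined by restriction to the closed fibers of a small
enough model. As $\Dbc(\X,E)$ is a full subcategory of the derived category of
the pro\'etale site \cite{BS}, the category $\Dbm(X)$ is a symmetric monoidal
stable $\infty$-category, contravariant in $X$.

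We use the following facts freely. They are in sections 2 and 3 of \cite{Hu},
and follow from chapters 4 and 5 of \cite{BBD} by generic base change. (Huber
writes for number fields, and notes that this restriction is not needed.)

\begin{itemize}
\item[(a)] The categories $\Dbm(X)$ have the six operations, Verdier duality,
an ordinary t-structure and a perverse one. The restriction functor to
$\Dbc(X,E)$ respects all of these and is conservative. So the usual base change,
duality and homotopy invariance theorems hold. If $f$ is affine, then $f_*$ is
right and $f_!$ is left t-exact for the perverse t-structure, and both are
t-exact if $f$ is an affine embedding. If $\dim X\leq n$, then perverse sheaves
lie in degrees $[-n,0]$ and sheaves lie in perverse degrees $[0,n]$.

\item[(b)] The functors $f^*$ and $f_!$ preserve upper bounds on weights, the
functors $f^!$ and $f_*$ preserve lower bounds, and duality reverses weights. A
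complex $K$ is of weight $\leq a$ (resp.\ $>a$) if and only if each $\Hp^qK$ is
of weight $\leq a+q$ (resp.\ $>a+q$). The perverse sheaves of weight $\leq a$
and those of weight $>a$ form two Serre subcategories of $\Pm(X)$, with zero
intersection.

\item[(c)] Suppose that $(X_{\overline k})_{\mathrm{red}}$ is smooth of pure
dimension $d$. A complex with lisse cohomology sheaves is perverse if and only
if it is of the form $L[d]$ with $L$ a sheaf. It is then pure of weight $a+d$
if and only if $L$ is punctually pure of weight $a$.
\end{itemize}

\subsection{Weight filtrations}

Let $K\in\Pm(X)$ and $b\in\Z$. We say that \emph{$W_bK$ exists} if $K$ has a
subobject of weight $\leq b$ with quotient of weight $>b$. This subobject is
then the largest one of weight $\leq b$, and we denote it by $W_bK$. A weight
filtration on $K$ is a finite increasing filtration whose $b$th graded piece is
pure of weight $b$. So $K$ has one if and only if $W_bK$ exists for every $b$.
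For sheaves, we define weight filtrations using punctual purity.

\begin{defi}
We denote by $\Pmf(X)$ the full subcategory of $\Pm(X)$ formed by the objects
that have a weight filtration. We denote by $\Smf(X)$ the category of mixed
sheaves $F$ such that $X$ has a finite partition into locally closed subschemes
on each of which $F$ has a weight filtration.
\end{defi}

Refining the partition, we can make the graded pieces of these filtrations
lisse.

\subsection{Derived categories and realization functors}

For an exact category $\Af$, let $\Db\Af$ be the stable $\infty$-category of
bounded complexes modulo acyclic ones.

\begin{thm}[{\cite[section 7.4]{BCKW}; see also \cite[Introduction]{Kl}}]
\label{thm_univ}
Let $\Cf$ be a stable $\infty$-category. Restriction to $\Af$ is an equivalence
from the $\infty$-category of exact functors $\Db\Af\to\Cf$ to that of additive
functors $\Af\to\Cf$ sending short exact sequences to cofiber sequences.
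\end{thm}

Applying this to one variable at a time gives the same statement for functors
that are exact in each of several variables (compare \cite{NW}). So such
functors extend to derived categories, natural transformations between them
extend uniquely, and identities between natural transformations remain true.

In particular, the inclusion of $\Pmf(X)$ extends to a functor
\[R_X:\Db\Pmf(X)\to\Dbm(X).\]
It is the realization functor of \cite[3.1]{BBD}, which is the one used in
\cite{Mo}. Indeed, $R_X$ sends the stupid filtration of a complex $K^\bullet$ to
a filtered object with graded pieces $K^q[-q]$ and with the differentials as
connecting maps, functorially in $K^\bullet$. In \cite{BBD}, the realization of
$K^\bullet$ is defined by forgetting the filtration of this object.

\section{Main theorems}
\label{sec_main}

\subsection{Informal statement}

The categories $\Db\Pmf(X)$ have operations $f^*$, $f_*$, $f_!$, $f^!$,
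$\otimes$ and $\Homf$, which satisfy the usual relations and commute with the
functors $R_X$. As in \cite{Mo}, we make this precise in the language of Ayoub's
\cite{Ay1} and \cite[section 3]{Ay2}.

\subsection{Formal statement}

A \emph{stable homotopic $2$-functor} is a contravariant $2$-functor
$X\mapsto H(X)$, $f\mapsto f^*$, from schemes to triangulated categories, such
that:
\begin{itemize}
\item[(1)] $H(\varnothing)=0$;
\item[(2)] each $f^*$ has a right adjoint $f_*$, which is fully faithful if $f$
is an embedding;
\item[(3)] for $f$ smooth, $f^*$ has a left adjoint $f_\sharp$, which commutes
with base change;
\item[(4)] the restrictions to an open subscheme and to its complement are
jointly conservative;
\item[(5)] for the projection $\pi:\Aff^1\times X\to X$, the functor $\pi^*$ is
fully faithful;
\item[(6)] if $s$ is the zero section of $\pi$, then $\pi_\sharp s_*$ is an
equivalence.
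\end{itemize}
A morphism is a family of triangulated functors $R_X$ with isomorphisms
$f^*R_Y\simeq R_Xf^*$ compatible with composition, such that the induced maps
$f_\sharp R_X\to R_Yf_\sharp$ are invertible. In the \emph{monoidal} variant,
all the data are unitary symmetric monoidal and $f_\sharp$ satisfies the
projection formula. Such a $2$-functor is \emph{closed} if internal Homs exist.

A \emph{crossed functor} consists of four $2$-functors $f^*$, $f_*$, $f_!$,
$f^!$ with adjunctions $(f^*,f_*)$ and $(f_!,f^!)$, and of isomorphisms
$g^*f_!\simeq f'_!{g'}^*$ for cartesian squares, compatible with horizontal and
vertical composition. (The two exchange structures of \cite[1.2.12]{Ay1}
correspond by adjunction to these isomorphisms and to their inverses.) A
morphism is a family of triangulated functors with isomorphisms making them
commute with the four operations, compatibly with composition, with the
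adjunctions and with base change.

The following are Theorems 3.2.4, 3.2.9 and 3.2.12 of \cite{Mo}.

\begin{thm}
\label{thm_main1}
The categories $\Db\Pmf(X)$ underlie a crossed functor, and the functors $R_X$
are conservative and underlie a morphism of crossed functors to $\Dbm$. There
are natural transformations $f_!\to f_*$, which are invertible for $f$ proper.
\end{thm}

\begin{thm}
\label{thm_main2}
With the same inverse images, the categories $\Db\Pmf(X)$ underlie a closed
monoidal stable homotopic $2$-functor, and the $R_X$ form a morphism of monoidal
stable homotopic $2$-functors. The canonical maps
$R_X\Homf(K,L)\to\Homf(R_XK,R_XL)$ are isomorphisms.
\end{thm}

\section{Elementary stabilities}
\label{sec_easy}

\begin{lemma}
\label{lemma_W}
Let $u:A\to B$ be a morphism in $\Pm(X)$, and let $b\in\Z$.
\begin{itemize}
\item[(i)] If $W_bB$ exists and the kernel of $u$ is of weight $\leq b$, then
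$W_bA$ exists.
\item[(ii)] If $W_bA$ exists and the cokernel of $u$ is of weight $>b$, then
$W_bB$ exists.
\end{itemize}
\end{lemma}

\begin{proof}
Take $u^{-1}(W_bB)$ in the first case and $u(W_bA)$ in the second.
\end{proof}

\begin{prop}
\label{prop_easy_perv}
\begin{itemize}
\item[(i)] The categories $\Pmf$ are stable under finite sums, subquotients,
Tate twists, duality, and $f^*[d]$ for $f$ smooth of relative dimension $d$.
\item[(ii)] For a closed embedding $i$, a perverse sheaf $K$ is in $\Pmf$ if and
only if $i_*K$ is.
\item[(iii)] For $f$ proper, the functors $\Hp^qf_*$ preserve $\Pmf$.
\item[(iv)] An object of $\Pm(X)$ that is Zariski locally in $\Pmf$ is in
$\Pmf(X)$.
\end{itemize}
\end{prop}

\begin{proof}
Subquotients are covered by Lemma \ref{lemma_W}, and the functors in (i) are
exact and respect purity. Point (ii) holds because $i_*$ is an equivalence onto
a Serre subcategory and does not change weights. For (iii), as in
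\cite[3.9]{Hu}, the image of $\Hp^qf_*W_aK$ in $\Hp^qf_*K$ is of weight
$\leq a+q$, and the quotient embeds in $\Hp^qf_*(K/W_aK)$, which is of weight
$>a+q$. For (iv), take a finite cover by affine open subschemes
$u_\alpha:U_\alpha\to X$ on which $K$ is in $\Pmf$. The image of
$\bigoplus_\alpha u_{\alpha!}W_b(u_\alpha^*K)\to K$ is of weight $\leq b$, and
the quotient is of weight $>b$ on every $U_\alpha$, hence on $X$.
\end{proof}

\begin{prop}
\label{prop_easy_sh}
The categories $\Smf$ are stable under finite sums, subquotients, tensor
products, inverse images, and $f_!$ for $f$ quasi-finite.
\end{prop}

\begin{proof}
Only the last point is not clear. Let $f:X\to Y$ be quasi-finite, let
$F\in\Smf(X)$, and choose a partition of $X$ as in the definition. By base
change and Noetherian induction, it suffices to treat a small neighborhood of a
generic point of $Y$. The fiber over this point is finite and discrete, so after
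shrinking $Y$ all the strata are open in $X$. Then $F$ has a weight filtration.
So does $f_!F$, because $f_!$ is exact and preserves punctual purity.
\end{proof}

\section{Nearby cycles and open embeddings}
\label{sec_nearby}

We now prove the one stability property that is not formal.

\begin{prop}
\label{prop_j}
If $j:U\to X$ is an affine open embedding, then $j_!$ and $j_*$ send $\Pmf(U)$
to $\Pmf(X)$.
\end{prop}

\subsection{The theorems of Beilinson and Gabber}
\label{sec_BG}

Let $f:X\to\Aff^1$ be a morphism, and let $j$ be the inclusion of
$U=f^{-1}(\Gm)$. The Kummer extension of $E(-1)$ by $E$ on $\Gm$ is defined over
$\Z[1/\ell]$. Let $\Lf_r$ be the inverse image on $U$ of its $r$th symmetric
power. We have inclusions $E=\Lf_0\subset\Lf_1\subset\cdots$ with
$\Lf_r/\Lf_{r-1}\simeq E(-r)$, and the logarithm of the monodromy gives
compatible maps $N:\Lf_r\to\Lf_r(-1)$. For $M\in\Pm(U)$, we define objects
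$\Psi_rM$ and $C_rM$ of $\Pm(X)$ by the exact sequence
\[0\to\Psi_rM\to j_!(M\otimes\Lf_r)\to j_*(M\otimes\Lf_r)\to C_rM\to 0.\]

\begin{thm}[{Beilinson \cite[section 2]{Be2}; see also \cite{Re}}]
\label{thm_Beilinson}
\begin{itemize}
\item[(i)] The increasing sequence $(\Psi_rM)_{r\geq0}$ is stationary. Its limit
$\Psi M$, the perverse sheaf of unipotent nearby cycles, is an exact functor of
$M$, and $\Psi_rM$ is the kernel of $N^{r+1}:\Psi M\to\Psi M(-r-1)$.
\item[(ii)] The map $C_0M\to C_rM$ is zero for $r$ large.
\end{itemize}
\end{thm}

These statements can be checked in $\Dbc(X,E)$, so they hold for horizontal
objects.

\begin{thm}[{Gabber, see \cite[5.1.2]{BB}}]
\label{thm_Gabber}
Suppose that $M$ is pure of weight $a+1$, and let $m\geq0$. Then the kernel of
$N^{m+1}:\Psi M\to\Psi M(-m-1)$ is of weight $\leq a+m$, and the cokernel of
$N^m:\Psi M(m)\to\Psi M$ is of weight $>a-m$.
\end{thm}

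The reference works over a finite field. It says that the $m$th graded piece of
the monodromy filtration $\mu$ of $\Psi M$ is pure of weight $a+m$ for every
$m\in\Z$. This gives the two bounds, because $\Ker N^{m+1}\subset\mu_m$ and
$\mu_{-m}\subset\mathrm{Im}\,N^m$. To pass to $k$, fix $r$ with
$\Psi_rM=\Psi_{r+1}M$. The statement involves finitely many perverse sheaves,
obtained from $M\otimes\Lf_r$ and $M\otimes\Lf_{r+1}$ by $j_!$, $j_*$, kernels
and cokernels. By generic base change, their formation commutes with restriction
to the closed fibers of a small enough model. On such a fiber we still have
$\Psi_r=\Psi_{r+1}$, hence $\Psi_r=\Psi$ by Theorem \ref{thm_Beilinson}(i). So
the bounds hold on all these fibers, as required.

\subsection{Existence of weight filtrations}

The proof of the next lemma is the recursion by which Deligne shows the
uniqueness of the relative monodromy filtration in \cite[1.6.13]{De}. Applied to
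weights, it gives existence.

\begin{lemma}
\label{lemma_Psi}
If $M\in\Pmf(U)$, then $\Psi M\in\Pmf(X)$.
\end{lemma}

\begin{proof}
We use induction on the number of weights of $M$, the case $M=0$ being trivial.
Let $a+1$ be the largest weight, and put $V=\Psi M$ and $V'=\Psi(W_aM)$. Then
$V'\in\Pmf(X)$ by induction. For $m\geq0$, consider the maps
\[N^{m+1}:V\to V(-m-1)\qquad\text{and}\qquad
(\mathrm{incl},N^m):V'\oplus V(m)\to V.\]
The kernel of the first has a filtration whose graded pieces embed in the
kernels of $N^{m+1}$ on the $\Psi(\Gr^W_wM)$, for $w\leq a+1$. So it is of
weight $\leq a+m$ by Theorem \ref{thm_Gabber}. The cokernel of the second is the
cokernel of $N^m$ on $\Psi(\Gr^W_{a+1}M)$, which is of weight $>a-m$. As a twist
by $(1)$ lowers weights by $2$, Lemma \ref{lemma_W} gives
\[W_{a-m-2}V\text{ exists}\ \Longrightarrow\ W_{a+m}V\text{ exists}\
\Longrightarrow\ W_{a-m}V\text{ exists}.\]
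For $m$ large, $W_{a-m}V$ exists and is zero. By descending induction on $m$,
all the $W_bV$ exist.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_j}]
By duality, it suffices to treat $j_!M$ for $M\in\Pmf(U)$. By Proposition
\ref{prop_easy_perv}(iv), we may assume that $X$ is affine. Cover $U$ by
finitely many principal open subschemes $j_\alpha:U_\alpha\to X$. Then $j_!M$ is
a quotient of $\bigoplus_\alpha j_{\alpha!}(M_{|U_\alpha})$, so we may assume
that we are in the situation of section \ref{sec_BG}.

Let $b\in\Z$ and $M'=M/W_bM$. The subobject $\Psi_0M'$ of $\Psi M'$ is in
$\Pmf(X)$ by Lemma \ref{lemma_Psi}. The cokernel of $\Psi_0M'\to j_!M'$ embeds
in $j_*M'$, so it is of weight $>b$. Hence $W_b(j_!M')$ exists by Lemma
\ref{lemma_W}(ii). The kernel of $j_!M\to j_!M'$ is $j_!W_bM$, which is of
weight $\leq b$. Hence $W_b(j_!M)$ exists by Lemma \ref{lemma_W}(i).
\end{proof}

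\section{Sheaves and perverse sheaves on affine space}
\label{sec_affine}

\subsection{Sheaves that are perverse}

\begin{lemma}
\label{lemma_both}
Suppose that $\dim X\leq n$, and let $F$ be a mixed sheaf on $X$ such that
$F[n]$ is perverse. Then $F\in\Smf(X)$ if and only if $F[n]\in\Pmf(X)$.
\end{lemma}

\begin{proof}
We use induction on $n$, starting with $X$ empty. Assume one of the two
conditions. The sheaf $F$ vanishes near the generic points of the components of
dimension $<n$, and a filtration of either kind is generically a filtration by
lisse sheaves. So, by \ref{sec_mixed}(c), both conditions hold on some dense
affine open subscheme $j:U\to X$. Let $i:Z\to X$ be its complement, and consider
the exact triangle
\[i_*i^*F[n-1]\to j_!j^*F[n]\to F[n]\xrightarrow{+1}.\]
The first term is in perverse degrees $\leq0$ because $\dim Z\leq n-1$, and in
perverse degrees $\geq0$ because the other two terms are perverse. So this is a
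short exact sequence of perverse sheaves. Its middle term is in $\Pmf(X)$ by
Proposition \ref{prop_j}, hence $F[n]\in\Pmf(X)$ and $i^*F[n-1]\in\Pmf(Z)$. By
induction $i^*F\in\Smf(Z)$, and so $F\in\Smf(X)$.
\end{proof}

Let $\Ef_n$ be the category of $F\in\Smf(\Aff^n)$ such that $F[n]$ is perverse.
By the lemma, it is closed under extensions both in $\Smf(\Aff^n)$ and in
$\Pmf(\Aff^n)[-n]$. It inherits the same short exact sequences from both, namely
those that extend to exact triangles of $\Dbm(\Aff^n)$.

\begin{thm}
\label{thm_affine}
The two inclusions of $\Ef_n$ induce equivalences
\[\Db\Smf(\Aff^n)\xleftarrow{\ \sim\ }\Db\Ef_n
\xrightarrow{\ \sim\ }\Db\Pmf(\Aff^n).\]
\end{thm}

By Theorem \ref{thm_univ}, these functors commute with the functors to
$\Dbm(\Aff^n)$, and with the inverse image by a projection
$\Aff^{n+1}\to\Aff^n$, which sends $\Ef_n$ to $\Ef_{n+1}$. The rest of this
section is devoted to the proof.

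\subsection{Direct images along a curve}
\label{sec_curve}

Let $c$ be a closed point of $\Proj^1$ and $C=\Proj^1-\{c\}$. For a scheme $Y$,
we factor the projection $p:C\times Y\to Y$ as
\[C\times Y\xrightarrow{\ v\ }\Proj^1\times Y\xrightarrow{\ \overline p\ }Y.\]
As $v$ is affine, the functors $\Hp^qp_*$ preserve $\Pmf$, by Propositions
\ref{prop_j} and \ref{prop_easy_perv}(iii). We define an exact endofunctor $Q$
of $\Dbm(C\times Y)$ by the triangle
\[p^*p_*K\to K\to QK\xrightarrow{+1}.\]
Point (i) below uses Artin's theorem twice, as in the proof of
\cite[Lemma 3.3]{Be1}. Point (ii) uses Nori's description of $Q$ from
\cite[Proposition 2.2]{No}.

\begin{lemma}
\label{lemma_Q}
Let $K\in\Pmf(C\times Y)$.
\begin{itemize}
\item[(i)] If $\sigma^*K=0$ for some section $\sigma$ of $p$, then
$p_*K\in\Pmf(Y)$.
\item[(ii)] We have $QK\in\Pmf(C\times Y)$, and there is an exact sequence
\[0\to p^*(\Hp^{-1}p_*K)[1]\to K\to QK\to p^*(\Hp^0p_*K)[1]\to0.\]
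\end{itemize}
\end{lemma}

\begin{proof}
For (i), we only have to see that $p_*K$ is perverse. It is in perverse degrees
$\leq0$ because $p$ is affine. The perverse sheaf $v_*K$ is extended by zero
from $\Proj^1\times Y-\sigma(Y)$, which is also affine over $Y$. So
$p_*K=\overline p_!v_*K$ is in perverse degrees $\geq0$.

For (ii), put $X=C\times Y$. Let $p_1,p_2$ be the projections of
$X\times_YX=C\times X$, let $\Delta$ be the diagonal, and let $w$ be the
inclusion of its complement, which is an affine morphism. By smooth base change,
the counit $p^*p_*K\to K$ is the image by $p_{2*}$ of $p_1^*K\to\Delta_*K$.
Hence $QK=p_{2*}(w_!w^*p_1^*K[1])$. The object $w_!w^*p_1^*K[1]$ is in $\Pmf$
and vanishes along the section $\Delta$ of $p_2$, so $QK$ is in $\Pmf$ by (i).
The exact sequence is the perverse cohomology sequence of the triangle defining
$QK$.
\end{proof}

\subsection{Resolutions}

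Let $n\geq1$ and $K\in\Dbm(\Aff^n)$. The cohomology sheaves of $K$ are lisse
outside the zero set $Z$ of a nonzero polynomial. A substitution
$x_t\mapsto x_t+x_1^{e^{t-1}}$, for $2\leq t\leq n$ and $e$ large, makes this
polynomial monic in $x_1$ up to a scalar. So, after an automorphism of $\Aff^n$,
the projection $\pi:\Aff^1\times\Aff^{n-1}\to\Aff^{n-1}$ is finite on $Z$. We
then say that $(Z,\pi)$ is \emph{adapted} to $K$.

\begin{prop}
\label{prop_quotient}
Every $F\in\Smf(\Aff^n)$ is a quotient of an object of $\Ef_n$.
\end{prop}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $(Z,\pi)$ be adapted
to $F$, let $i$ and $j$ be the inclusions of $Z$ and of its complement, and put
$g=\pi i$. Choose a surjection $G\to g_*i^*F$ with $G\in\Ef_{n-1}$. As $g$ is
finite, the counit $g^*g_*\to\id$ is surjective on sheaves, so the adjoint map
$\pi^*G\to i_*i^*F$ is surjective. Therefore the fiber product
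$F'=F\times_{i_*i^*F}\pi^*G$ surjects onto $F$. It is in $\Smf(\Aff^n)$, being a
subsheaf of $F\oplus\pi^*G$. Finally, it is an extension of $\pi^*G$ by
$j_!j^*F$, and both become perverse after a shift by $n$, because $\pi$ is
smooth, $j$ is affine and $j^*F$ is lisse.
\end{proof}

For the other resolution we need $p_*$ to commute with base change. In positive
characteristic this can fail for $p=\pi$, because of wild ramification at
infinity. We avoid the problem by removing from $\Proj^1$ a point at which our
complex is lisse, instead of the point $\infty$.

\begin{prop}
\label{prop_sub}
Every $K\in\Pmf(\Aff^n)$ is a subobject of an object of $\Ef_n[n]$.
\end{prop}

\begin{proof}
Suppose that $K$ is in degrees $\leq m$, with $-n<m\leq0$. We will embed it in
an object of $\Pmf(\Aff^n)$ that is in degrees $\leq m-1$. After at most $n$
such steps we reach an object concentrated in degree $-n$, which is in
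$\Ef_n[n]$ by Lemma \ref{lemma_both}. Let $(Z,\pi)$ be adapted to $K$. As
$m>-n$, the sheaf $\Ho^mK$ is supported on $Z$.

We first construct the embedding near a closed point $x$ of $\Aff^n$. Choose a
closed point $c$ of $\Aff^1$ such that $c\times\Aff^{n-1}$ contains neither $x$
nor any of the finitely many points of $Z$ above $\pi(x)$. As $Z$ is finite over
$\Aff^{n-1}$, the point $\pi(x)$ has an affine open neighborhood $Y$ such that
$c\times Y$ does not meet $Z$. We use the notation of section \ref{sec_curve}
for these $c$ and $Y$. Extend $K_{|\Aff^1\times Y}$ by zero to
$\Proj^1\times Y$, and let $M\in\Pmf(C\times Y)$ be the restriction of the
result. As $M$ vanishes along the section $\infty$, Lemma \ref{lemma_Q} shows
that $M\to QM$ is a monomorphism in $\Pmf(C\times Y)$.

We claim that $QM$ is in degrees $\leq m-1$. It suffices to prove this for
$Q(F[-q])$, where $F=\Ho^qM$ and $q\leq m$.
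\begin{itemize}
\item[-] If $q=m$, then $F$ is supported on $Z\cap\pi^{-1}(Y)$, which lies in
$C\times Y$ and is finite over $Y$. So $p^*p_*F\to F$ is a surjection of
sheaves, and $QF$ is concentrated in degree $-1$.
\item[-] If $q<m$, we use the fact that $F$ extends to a sheaf $\overline F$ on
$\Proj^1\times Y$ which is lisse near $c\times Y$. Thus
$v_*F=\overline F\otimes v_*E$, and $v_*E$ comes from $\Proj^1$ by the K\"unneth
formula. So the formation of $v_*F$ commutes with base change on $Y$, and by
proper base change so does that of $p_*F$. As $C$ is an affine curve, $p_*F$ is
in degrees $\leq1$, and $QF$ is in degrees $\leq0$.
\end{itemize}
This proves the claim. Restricting to $(\Aff^1-\{c\})\times Y$, we get the
desired embedding on an affine open neighborhood of $x$.

We thus have a finite cover of $\Aff^n$ by affine open subschemes
$u_\alpha:U_\alpha\to\Aff^n$, and monomorphisms $u_\alpha^*K\to K_\alpha$ with
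$K_\alpha\in\Pmf(U_\alpha)$ in degrees $\leq m-1$. Let $K\to K'$ be the pushout
of the monomorphism
$\bigoplus u_{\alpha!}u_\alpha^*K\to\bigoplus u_{\alpha!}K_\alpha$ along the sum
of the counits. It is a monomorphism, and we have an exact sequence of perverse
sheaves
\[0\to\bigoplus_\alpha u_{\alpha!}u_\alpha^*K\to
K\oplus\bigoplus_\alpha u_{\alpha!}K_\alpha\to K'\to0.\]
So $K'\in\Pmf(\Aff^n)$ by Proposition \ref{prop_j}. The first two terms are in
degrees $\leq m$, and the first map induces on $\Ho^m$ the surjection
$\bigoplus u_{\alpha!}u_\alpha^*\Ho^mK\to\Ho^mK$. Hence $K'$ is in degrees
$\leq m-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_affine}]
Let $0\to F'\to G\to F\to0$ be exact in $\Smf(\Aff^n)$, with $G\in\Ef_n$. If $F$
is in perverse degrees $\geq r$, then $F'$ is in perverse degrees
$\geq\min(r+1,n)$. As all sheaves are in perverse degrees $[0,n]$, this has two
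consequences. First, $\Ef_n$ is closed under kernels of surjections, so a
bounded complex of objects of $\Ef_n$ is acyclic in $\Ef_n$ as soon as it is
exact as a complex of sheaves. Second, the $n$th syzygy of a left resolution by
objects of $\Ef_n$ is in $\Ef_n$. So, by Proposition \ref{prop_quotient} and
truncation, every bounded complex in $\Smf(\Aff^n)$ receives a quasi-isomorphism
from a bounded complex in $\Ef_n$. The first equivalence follows by the usual
calculus of fractions (\cite[10.2.7]{KS}).

The second is proved dually, using Proposition \ref{prop_sub}. Indeed, let
$0\to K\to G[n]\to K''\to0$ be exact in $\Pmf(\Aff^n)$, with $G\in\Ef_n$. If $K$
is in degrees $\leq m$, then $K''$ is in degrees $\leq\max(m-1,-n)$, and all
perverse sheaves are in degrees $[-n,0]$.
\end{proof}

\section{Construction of the six operations}
\label{sec_operations}

We put $\Df(X)=\Db\Smf(X)$, and we let $\rho:\Df(X)\to\Dbm(X)$ be the functor
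extending the inclusion. It is t-exact for the ordinary t-structures and fully
faithful on the hearts, hence conservative. This section is devoted to the
following result.

\begin{thm}
\label{thm_D}
Theorems \ref{thm_main1} and \ref{thm_main2} hold with $\Df(X)$ and $\rho$ in
place of $\Db\Pmf(X)$ and $R_X$.
\end{thm}

\subsection{Exact operations and their adjoints}
\label{sec_exact}

By Proposition \ref{prop_easy_sh} and Theorem \ref{thm_univ}, the functors $f^*$
and $\otimes$ make $\Df$ a $2$-functor with values in unitary symmetric monoidal
categories, and $\rho$ is a morphism of such $2$-functors. In the same way, we
get a left adjoint $e_!$ of $e^*$ for $e$ \'etale, and a fully faithful right
adjoint $i_*$ of $i^*$ for $i$ a closed embedding. These commute with $\rho$ and
satisfy base change and the projection formula. The usual exact sequences of
sheaves give exact triangles of functors
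\begin{equation}
\label{eq_triangles}
j_!j^*\to\id\to i_*i^*\xrightarrow{+1},\qquad
w_!w^*\to u_!u^*\oplus v_!v^*\to\id\xrightarrow{+1}.
\end{equation}
Here $j$ is the open complement of $i$, and $u,v,w$ are the inclusions of $U$,
$V$ and $U\cap V$ for an open cover $X=U\cup V$.

By a \emph{lifting}, we mean an exact functor $T:\Df(Y)\to\Df(X)$, together with
an exact functor $T_m:\Dbm(Y)\to\Dbm(X)$ that has a right adjoint $T'_m$, and an
isomorphism $\rho T\simeq T_m\rho$. The extension of $T$ to Ind-objects
preserves colimits, so it has a right adjoint $T':\Ind\Df(X)\to\Ind\Df(Y)$, and
there is an exchange morphism $\rho T'\to T'_m\rho$.

\begin{defi}
An object $K$ of $\Df(X)$ is \emph{$T$-good} if $T'K$ lies in $\Df(Y)$ and
$\rho T'K\to T'_m\rho K$ is an isomorphism. The lifting $T$ is \emph{good} if
every object is $T$-good, that is, if $T$ has a right adjoint that commutes with
$\rho$.
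\end{defi}

\begin{lemma}
\label{lemma_good}
\begin{itemize}
\item[(i)] The $T$-good objects form a stable subcategory.
\item[(ii)] Let $S$ be a lifting with target $\Df(Y)$, and let $K$ be $T$-good.
Then $K$ is $TS$-good if and only if $T'K$ is $S$-good. In particular, a
composite of good liftings is good.
\item[(iii)] The functors $i^*$ and $e_!$ above are good. So is $L\otimes(-)$,
for $L$ a sheaf that has a weight filtration with lisse graded pieces.
\item[(iv)] If $(u_\alpha:U_\alpha\to Y)$ is a finite open cover and all the
$Tu_{\alpha!}$ are good, then $T$ is good.
\end{itemize}
\end{lemma}

\begin{proof}
Point (i) holds because all the functors are exact, and (ii) because exchange
morphisms compose. In (iii), the right adjoints $i_*$, $e^*$ and
$L^\vee\otimes(-)$ are exact on sheaves and preserve $\Smf$, so Theorem
\ref{thm_univ} applies. In (iv), the right adjoint of $Tu_{\alpha!}$ is
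$u_\alpha^*T'$. So, on each $U_\alpha$, the object $T'K$ lies in $\Df$ and the
exchange morphism is invertible. We conclude by induction on the size of the
cover, using the second triangle of \eqref{eq_triangles}, which extends to
Ind-objects.
\end{proof}

For $f:X\to Y$ smooth and $K\in\Df(X)$, we say that \emph{$f_\sharp K$ exists}
if there is a morphism $K\to f^*K'$ that induces bijections
$\Hom(K',L)\simeq\Hom(K,f^*L)$ for all $L$, and whose image by $\rho$ has the
same property in $\Dbm$. These $K$ form a stable subcategory, by the argument of
(i) applied to the opposite categories.

\subsection{The projection of the affine line}

\begin{prop}
\label{prop_line}
Let $\pi:\Aff^1\times\Aff^n\to\Aff^n$ be the projection. Then $\pi^*$ is good,
and $\pi_\sharp K$ exists for every $K$.
\end{prop}

\begin{proof}
We identify $\Df$ with $\Db\Pmf$ on both spaces by Theorem \ref{thm_affine}, and
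we use section \ref{sec_curve} with $c=\infty$. Let $\Nf$ be the class of
$K\in\Pmf(\Aff^{n+1})$ such that $\pi_*K=0$ in $\Dbm(\Aff^n)$. By homotopy
invariance, $Q$ sends $\Pmf(\Aff^{n+1})$ into $\Nf$. So, by Lemma
\ref{lemma_Q}(ii), the class $\Nf$ and the image of $\pi^*$ generate
$\Df(\Aff^{n+1})$.

The exact endofunctor $Q$ of $\Pmf(\Aff^{n+1})$ and the transformation
$\id\to Q$ extend to $\Df(\Aff^{n+1})$. We have $Q\pi^*=0$ by homotopy
invariance, whereas $K\to QK$ is an isomorphism for $K\in\Nf$. By naturality,
\begin{equation}
\label{eq_orth}
\Hom(\pi^*A,K)=0\qquad\text{for all }A\in\Df(\Aff^n)\text{ and }K\in\Nf.
\end{equation}
So the right adjoint of $\pi^*$ vanishes on $\Nf$, as it does in $\Dbm$, and the
objects of $\Nf$ are $\pi^*$-good.

It remains to see that $\pi^*G$ is $\pi^*$-good for $G\in\Ef_n$. Let $s$ be the
zero section and $j$ its complement, and consider the exact sequence
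\[0\to j_!j^*\pi^*G\to\pi^*G\to s_*G\to0.\]
The first term is in $\Ef_{n+1}$ and its direct image in $\Dbm(\Aff^n)$ is zero,
so it is a shift of an object of $\Nf$. The last term is $\pi^*$-good by Lemma
\ref{lemma_good}(ii), because $s^*\pi^*=\id$. Hence $\pi^*$ is good.

The unit $\id\to\pi_*\pi^*$ becomes invertible after applying $\rho$, so $\pi^*$
is fully faithful. Its image is generated by the $\pi^*A[1]$ with
$A\in\Pmf(\Aff^n)$, so it is preserved by Verdier duality $D$, applied termwise
to complexes of perverse sheaves. Dualizing what we have proved, we see that
$D\Nf$ and the image of $\pi^*$ generate $\Df(\Aff^{n+1})$, and that
$\Hom(K,\pi^*A)=0$ for $K\in D\Nf$. So $\pi_\sharp$ exists on these generators:
we have $\pi_\sharp\pi^*A=A$, and $\pi_\sharp K=0$ for $K\in D\Nf$, and the same
formulas hold in $\Dbm$, where $\pi_\sharp=\pi_!(1)[2]$.
\end{proof}

\subsection{Direct images and internal Homs}

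\begin{prop}
\label{prop_direct}
For every morphism $f:X\to Y$, the functor $f^*$ is good. If $f$ is smooth, then
$f_\sharp K$ exists for every $K$.
\end{prop}

\begin{proof}
We write $f_*$ for the right adjoint of $f^*$ on Ind-objects. Suppose first that
$X$ and $Y$ are affine. Choose closed embeddings $i:Y\to\Aff^n$ and
$i':X\to\Aff^{r+n}$ such that $if$ is the composite of $i'$ and of the
projection. Then $(if)^*$ is good, by Proposition \ref{prop_line} and Lemma
\ref{lemma_good}. So $f_*=i^*(if)_*$ preserves $\Df$. The exchange morphism for
$f$ becomes invertible after applying the fully faithful functor $i_*$, so $f^*$
is good.

Suppose next that $X$ is affine. For an affine open subscheme $u:U\to Y$, we
have $f^*u_!\simeq u'_!{f'}^*$, where $u'$ and $f'$ are the base changes of $u$
and $f$. As $f'$ is a morphism of affine schemes, $f^*$ is good by Lemma
\ref{lemma_good}(iv).

In general, we use induction on the number of affine open subschemes needed to
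cover $X$. Write $X=U\cup V$, where $U$, $V$ and $U\cap V$ need fewer. Passing
to right adjoints in \eqref{eq_triangles} gives an exact triangle
\[K\to u_*u^*K\oplus v_*v^*K\to w_*w^*K\xrightarrow{+1}.\]
The induction hypothesis applies to $u,v,w,fu,fv$ and $fw$. By Lemma
\ref{lemma_good}(ii), the last two terms are $f^*$-good, hence so is $K$.

Now let $f$ be smooth. By \eqref{eq_triangles}, the category $\Df(X)$ is
generated by the $u_!K$, with $u$ running over a basis of open subschemes, and
$f_\sharp(u_!K)$ exists if $(fu)_\sharp K$ does. So the question is local on
$X$. Locally, $f$ is a composite of \'etale morphisms $e$, for which
$e_\sharp=e_!$, and of projections $\pi_V:\Aff^1\times V\to V$ with $V$ affine.
For the latter, choose a closed embedding $i:V\to\Aff^n$ and put
$i'=\id\times i$. Then
\[\Hom(K,\pi_V^*L)=\Hom(i'_*K,\pi^*i_*L)=\Hom(i^*\pi_\sharp i'_*K,L),\]
compatibly with the same computation in $\Dbm$.
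\end{proof}

\begin{prop}
\label{prop_Hom}
\begin{itemize}
\item[(i)] For a closed embedding $i$, the functor $i_*$ is good.
\item[(ii)] For every $K\in\Df(X)$, the functor $K\otimes(-)$ is good.
\end{itemize}
\end{prop}

\begin{proof}
Let $i^!$ be the right adjoint of $i_*$ on Ind-objects. Passing to right
adjoints in \eqref{eq_triangles} gives an exact triangle
$i_*i^!\to\id\to j_*j^*$, which the exchange morphisms map to the corresponding
triangle in $\Dbm$. So (i) follows from Proposition \ref{prop_direct} applied
to $j$.

The source and target of the exchange morphism
$\rho\Homf(K,K')\to\Homf(\rho K,\rho K')$ are exact in $K$, so it suffices to
prove (ii) for generators. By \eqref{eq_triangles} and the definition of $\Smf$,
we may take $K=j_!i_*L$, where $i$ is a closed embedding, $j$ is an open
embedding, and $L$ is as in Lemma \ref{lemma_good}(iii). Then
$K\otimes(-)\simeq j_!i_*(L\otimes i^*j^*(-))$ is a composite of good liftings.
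\end{proof}

\subsection{The exceptional operations}

We now have functors $f^*$, $f_*$, $f_\sharp$, $\otimes$ and $\Homf$ on $\Df$
that commute with $\rho$. So $\rho$ sends any morphism built from their units,
counits and structural isomorphisms to the morphism of $\Dbm$ built in the same
way. As $\rho$ is conservative, the first is invertible whenever the second is.
We refer to this as the \emph{transfer principle}.

We recall Deligne's gluing construction (\cite[XVII 3.3, 5.1, 5.2]{SGA4}; see
\cite[section 2.2]{CD} for an axiomatic account). It starts from a $2$-functor
$f\mapsto f^*$ with right adjoints $f_*$, and with left adjoints $j_!$ for open
embeddings, such that:
\begin{itemize}
\item[-] the functors $j_!$, and the functors $p_*$ for $p$ proper, commute with
base change;
\item[-] if $pj'=jp'$, with $p,p'$ proper and $j,j'$ open embeddings, then the
canonical morphism $j_!p'_*\to p_*j'_!$ is invertible.
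\end{itemize}
It produces a $2$-functor $f\mapsto f_!$, with $f_!\simeq p_*j_!$ for every
Nagata compactification $f=pj$. It also produces maps $f_!\to f_*$ that are
invertible for $f$ proper, and base change isomorphisms
$g^*f_!\simeq f'_!{g'}^*$ compatible with the composition of squares. All these
data are built from the morphisms in the hypotheses, the adjunctions and the
connection isomorphisms.

\begin{proof}[Proof of Theorem \ref{thm_D}]
The transfer principle gives the two hypotheses above for $\Df$, so we get
functors $f_!$ on $\Df$. The functors $f_!$ on $\Dbm$ are defined by the same
construction. So $\rho$ commutes with the $f_!$, compatibly with composition and
base change. The projection formula for $f_!$ also holds by transfer.

Let $\pi:\Aff^1\times V\to V$ be the projection. The map
\begin{equation}
\label{eq_purity}
\pi_!K\to\pi_!\pi^*\pi_\sharp K\simeq\pi_\sharp K\otimes\pi_!\un
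\end{equation}
is invertible by transfer. As $\rho(\pi_!\un)\simeq E(-1)[-2]$, the complex
$\pi_!\un$ has a single cohomology sheaf, and it is $E(-1)[-2]$ in $\Df(V)$ as
well. The lifting $\pi_\sharp$ is good, with right adjoint $\pi^*$. Hence
$\pi_!$ is good.

Locally on its source, any morphism $f$ is the composite of a closed embedding,
of such projections and of an open embedding. So $f_!$ is good, by Proposition
\ref{prop_Hom}(i) and Lemma \ref{lemma_good}. This gives right adjoints $f^!$
that commute with $\rho$. We have obtained the crossed functor and the morphism
of crossed functors.

Axioms (1) to (5) of a stable homotopic $2$-functor and the projection formula
for $f_\sharp$ follow from Proposition \ref{prop_direct} and the conservativity
of $\rho$. Axiom (6) holds because
$\pi_\sharp s_*\simeq\pi_!s_!(1)[2]\simeq\id(1)[2]$ by \eqref{eq_purity}. The
monoidal structures were given in section \ref{sec_exact}, and the assertions on
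internal Homs are Proposition \ref{prop_Hom}(ii).
\end{proof}

\section{Return to perverse sheaves}
\label{sec_return}

\begin{prop}
\label{prop_t}
The category $\Df(X)$ has a t-structure such that $\rho$ is t-exact for the
perverse t-structure of $\Dbm(X)$ and induces an equivalence from the heart to
$\Pmf(X)$.
\end{prop}

As $\rho$ is conservative, such a t-structure is the inverse image of the
perverse one. So it is bounded, and the operations have the same exactness
properties as in $\Dbm$.

\begin{proof}
For $X=\Aff^n$, this follows from Theorem \ref{thm_affine}. If $i:X\to\Aff^n$ is
a closed embedding, then by \eqref{eq_triangles} the functor $i_*$ identifies
$\Df(X)$ with the category of $K\in\Df(\Aff^n)$ such that $\rho K$ is supported
on $X$. This category is stable under perverse truncation, and its heart is
$\Pmf(X)$ by Proposition \ref{prop_easy_perv}(ii).

In general, we use induction on the number of affine open subschemes needed to
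cover $X$. For an open cover $X=U\cup V$, the restriction functor
\[\Df(X)\to\Df(U)\times_{\Df(U\cap V)}\Df(V)\]
is an equivalence of $\infty$-categories. Indeed, it is conservative, it has a
left adjoint given by the pushout of
$u_!K_U\leftarrow w_!K_{U\cap V}\to v_!K_V$, and the unit is invertible by base
change. The same holds for $\Dbm$. If the proposition is known for $U$, $V$ and
$U\cap V$, then the restrictions to $U\cap V$ are t-exact, so the fiber product
has a componentwise t-structure. Its heart is the category of objects of
$\Pm(X)$ that are in $\Pmf$ on $U$ and on $V$. This is $\Pmf(X)$ by Proposition
\ref{prop_easy_perv}(iv).
\end{proof}

By Theorem \ref{thm_univ}, the inclusion of the heart extends to a functor
$\Theta_X:\Db\Pmf(X)\to\Df(X)$, and $\rho\Theta_X\simeq R_X$.

\begin{prop}
\label{prop_Theta}
The functor $\Theta_X$ is an equivalence.
\end{prop}

\begin{proof}
By the criterion of \cite[3.1.16]{BBD}, this is equivalent to the following
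property of $X$:
\begin{itemize}
\item[$(*)$] For all $K,L\in\Pmf(X)$, all $q\geq1$ and every
$\xi:K\to L[q]$ in $\Df(X)$, there is a monomorphism $L\to L'$ in $\Pmf(X)$ that
kills $\xi$.
\end{itemize}
By Theorem \ref{thm_affine}, it holds for $\Aff^n$.

We show that $(*)$ passes from $X$ to the zero scheme $i:Z\to X$ of a function,
with the notation of section \ref{sec_BG}. For $P\in\Pmf(X)$, the complex $i^!P$
is in perverse degrees $0$ and $1$, and $i_*\Hp^1i^!P$ is the cokernel of
$P\to j_*M$, where $M=j^*P$. We claim that there is a monomorphism $P\to P'$ in
$\Pmf(X)$ that induces zero on $\Hp^1i^!$. Take $r$ as in Theorem
\ref{thm_Beilinson}(ii), and let $P\to P'$ be the pushout of the monomorphism
$j_!M\to j_!(M\otimes\Lf_r)$ along $j_!M\to P$. The tensor product of the weight
filtrations of $M$ and $\Lf_r$ is a weight filtration, so $P'\in\Pmf(X)$ by
Proposition \ref{prop_j}. We have $j^*P'=M\otimes\Lf_r$, so $i_*\Hp^1i^!P$ and
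$i_*\Hp^1i^!P'$ are compatible quotients of $C_0M$ and $C_rM$. This proves the
claim.

Now let $\xi:K\to L[q]$ be as in $(*)$ on $Z$. Choose a monomorphism $i_*L\to P$
that kills $i_*\xi$, and then $P\to P'$ as in the claim. By adjunction, the
composite $K\to(\Hp^0i^!P)[q]\to i^!P[q]$ is zero. So its first arrow factors
through the connecting map
\[(\Hp^1i^!P)[q-2]\to(\Hp^0i^!P)[q].\]
This map is natural in $P$, so $L\to\Hp^0i^!P'$ kills $\xi$. It is a
monomorphism because $\Hp^0i^!$ is left exact. By induction on the number of
equations, $(*)$ holds for all affine schemes.

For a general $X$, we localize as in \cite{Be1}. Take a finite cover by affine
open subschemes $u_\alpha:U_\alpha\to X$, and monomorphisms
$u_\alpha^*L\to L_\alpha$ that kill $u_\alpha^*\xi$. The functors $u_{\alpha*}$
are t-exact, and $L\to\bigoplus_\alpha u_{\alpha*}L_\alpha$ is a monomorphism
that kills $\xi$ by adjunction.
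\end{proof}

\begin{proof}[Proof of Theorems \ref{thm_main1} and \ref{thm_main2}]
Transport the structures of Theorem \ref{thm_D} along the equivalences
$\Theta_X$, and use the isomorphisms $\rho\Theta_X\simeq R_X$.
\end{proof}

\begin{rmk}
By Theorem \ref{thm_univ}, an operation that is t-exact for the perverse
t-structure is computed termwise on complexes of perverse sheaves. This applies
to $\Homf(-,a^!\un)$, where $a:X\to\Spec k$ is the structural morphism, so this
functor is the termwise Verdier duality of \cite{Mo}. The unipotent nearby
cycles also extend termwise, by Lemma \ref{lemma_Psi}. So do the unipotent
vanishing cycles, since \cite{Be2} describes their value at $K$ as a subquotient
of $K\oplus j_!(j^*K\otimes\Lf_r)$ for $r$ large.
\end{rmk}

\end{document}
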